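# A quadratic bound on the probability of chaos in the disordered Klein-Gordon lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study localized excitations of energy $H\to0$ in the one-dimensional disordered Klein-Gordon chain, at arbitrary disorder strength and uniformly in the lattice size. For times up to any fixed power of $1/H$, we prove that the probability of chaotic evolution is at most $H^{2-o(1)}$. The probability is taken over the disorder and over a perturbation of the initial condition, which may be smaller than any prescribed power of $H$. Without this perturbation we obtain the bound $H^{1-o(1)}$. The probability of spreading is smaller than every power of $H$. The proof shows that $j$ independent resonances have probability at most $H^{j-o(1)}$, and that one resonance is not enough to produce chaos.

**Keywords:** Disordered systems; Klein-Gordon system; Lyapunov exponents; Generalized Alignment Index (GALI); Resonances

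## 1. Introduction

In a linear disordered chain all normal modes (NMs) are exponentially localized, and wave packets do not spread [1]. Nonlinearity couples the NMs, and simulations show chaos and subdiffusive spreading when it is strong enough [2].

Close to the linear limit the outcome depends on the disorder realization [3,4]. Senyange and Skokos [5] measured this dependence for single site and single mode excitations of the disordered Klein-Gordon (DKG) chain. Using the GALI method [6], they found that the fraction $P_C$ of chaotic cases decreases to zero with the energy, as does the fraction $P_{CS}$ of spreading cases. Basko [7,8] argued that weak chaos is nucleated where two resonances coincide, which suggests a probability quadratic in the nonlinearity. These results are numerical or heuristic.

Rigorous work has concentrated on localization. Special localized solutions were constructed in [9,10,11]. For the disordered Schrödinger chain with small hopping, long-time localization was proved in [12,13,14]. The most recent of these works [14] reaches super-polynomial times, outside an event of probability $\varepsilon^{\alpha/3}$, where $\varepsilon$ is the size of the couplings and $\alpha<1/100$. For the DKG chain at fixed coupling, the closest result is that of De Roeck, Huveneers and Prośniak [15]. They treat thermal states for all polynomial times, with an error given by an unspecified positive power of the nonlinearity. A central difficulty is the distribution of integer combinations of the linear frequencies [15,16]. None of these theorems bounds the probability of chaos.

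In this work we prove the upper bound suggested by Basko's mechanism for the DKG chain, at every disorder strength and for all polynomial times. Excluding all resonances costs at least one power of the nonlinearity in our estimates, so the resonant realizations must themselves be analyzed. We do this with a joint density estimate for several frequencies and a bound on deviation vectors inside a single resonance.

Section 2 presents the model and the result. Section 3 treats the resonances of the linear chain, and Section 4 the weakly nonlinear dynamics. Section 5 summarizes what is proved and what remains open.

## 2. Model and main result

### 2.1. The Hamiltonian model

Let $\mathcal L\subset\mathbb Z$ be an interval containing $0$, with $N\le\infty$ sites and fixed boundary conditions. For $z=(u,p)\in\ell^2(\mathcal L)\times\ell^2(\mathcal L)$ let

$$
\mathcal H=\tfrac12\|p\|^2+\tfrac12\langle u,\mathsf Lu\rangle+\tfrac14\sum_lu_l^4,\qquad 
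(\mathsf Lu)_l=\epsilon_lu_l+\frac{2u_l-u_{l+1}-u_{l-1}}{W}. \tag{1}
$$

The $\epsilon_l$ are independent and uniform in $[1/2,3/2]$, and $W>0$ is fixed. The NMs $\psi_\nu$ are the normalized eigenvectors of $\mathsf L$, with eigenvalues $\omega_\nu^2\in[1/2,3/2+4/W]$. The center $x_\nu$ of a NM is a site where $|\psi_\nu|$ is maximal.

The site energy $h_l$ is the on-site energy plus half of each adjacent bond, a boundary bond being assigned to its inner site. The participation number is $P=\mathcal H^2/\sum_lh_l^2$.

Put $D=\ln^2(1/H)$ and $\ell=\ln^3(1/H)$. We call $z^*$ a *localized excitation* if

$$\mathcal H(z^*)\le H,\qquad \|1_{|l|>D}\,z^*\|\le \exp\big(-\ln^{3/2}(1/H)\big).$$

This includes the single site excitation at the origin. On the events used below, it also includes every single mode excitation of energy $H$ with $|x_\nu|\le D/2$.

### 2.2. The maximum Lyapunov exponent and the GALI

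Let $U(t)$ be the propagator of the variational equations along an orbit. It is symplectic, so $\|U^{-1}\|=\|U\|$. The finite-time maximum Lyapunov exponent, and the GALI of $k$ initially orthonormal deviation vectors $w_i$, therefore satisfy

$$
\Lambda_1(t)\le\frac{\ln\|U(t)\|}{t},\qquad 
\mathrm{GALI}_k(t)=\frac{\|Uw_1\wedge\dots\wedge Uw_k\|}{\prod_i\|Uw_i\|}\ge\|U(t)\|^{-2k}. \tag{2}
$$

Fix $K\ge2$ and let $T=H^{-K}$. Deviation vectors can grow linearly even on invariant tori, so the threshold for chaos must depend on $H$. We call an orbit *chaotic* if

$$\max_{0\le t\le T}\ln\|U(t)\|>\ln^2(1/H).$$

This is an inclusive criterion, since it detects exponential growth at rates as small as $H^{K-1}$. We call the orbit *spreading* if $\sum_{|l|>4\ell}h_l(t)>H^K$ for some $t\le T$.

### 2.3. Main result

Let $\mathcal B$ be the Euclidean ball of radius $H^A$ in the space of perturbations supported in $|l|\le\ell$.

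**Theorem 1.** *Fix $W>0$, $0<\delta<1$, $K\ge2$, $A\ge K+1$ and an integer $R\ge1$. There are constants $H_0,N_0,C_*$ with the following property. For $H<H_0$ and $N_0\le N\le\infty$ there are events $\Omega_0\subset\dots\subset\Omega_R$ with*

$$\mathbb P(\Omega_j^c)\le H^{j+1-\delta}$$

*such that, for every localized excitation $z^*$:*

*(i) On $\Omega_0$, every orbit starting in $z^*+\mathcal B$ satisfies $\|U(t)\|\le H^{-\delta}(1+Ht)$ for $0\le t\le T$.*

*(ii) On $\Omega_1$, the bound $\max_{t\le T}\|U(t)\|\le H^{-C_*}$ holds for all initial conditions in $z^*+\mathcal B$ outside a subset of relative volume at most $H^K$.*

*(iii) On $\Omega_R$, no orbit starting in $z^*+\mathcal B$ is spreading.*

Consider now a single site or single mode excitation, with a uniform random perturbation from $\mathcal B$. Theorem 1 gives

$$
P_C\le 2H^{2-\delta},\qquad P_{CS}\le H^{R+1-\delta}. \tag{3}
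$$

By (2), with probability at least $1-2H^{2-\delta}$ we have, for all $0<t\le T$,

$$\Lambda_1(t)\le \frac{C_*\ln(1/H)}{t},\qquad \mathrm{GALI}_k(t)\ge H^{2kC_*}.$$

For the unperturbed excitation we get $P_C\le H^{1-\delta}$ and the same bound on $P_{CS}$. In the non-spreading cases $P\le9\ell$, by the Cauchy-Schwarz inequality.

### 2.4. Two standard estimates

The first is the Kunz-Souillard bound [17,18]. For the NMs of any finite or infinite interval, with constants independent of the interval,

$$
\mathbb E\sum_\nu|\psi_\nu(x)\psi_\nu(l)|\le Ce^{-c|x-l|}. \tag{4}
$$

The second is a sublevel estimate. Let $F$ be a real polynomial of degree at most $j$ in a fixed number of variables, whose largest coefficient has modulus between two fixed positive constants. On any fixed ball, for every $G$ with sufficiently small $C^j$ norm,

$$
\operatorname{vol}\{|F+G|\le\tau\}\le C\tau^{1/j}. \tag{5}
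$$

Indeed, by compactness the ball is covered by boundedly many cubes, on each of which $|\partial_e^i(F+G)|\ge c$ for some direction $e$ and some $i\le j$. If $i=0$, the cube does not meet the sublevel set for small $\tau$. Otherwise we use, along lines, the fact that $|f^{(i)}|\ge c$ on an interval implies $|\{|f|\le\tau\}|\le C_i(\tau/c)^{1/i}$ [19].

## 3. Resonances of the linear chain

In this section the chain has sites $1,\dots,n$. The matrix $2-W\mathsf L$ has simple eigenvalues $\lambda_\nu=2-W\omega_\nu^2$, which lie in $\Sigma=[-2-3W/2,\,2-W/2]$. With $v_l=-W\epsilon_l$, its eigenvalue equation is

$$
f_{l+1}+f_{l-1}+v_lf_l=Ef_l,\qquad 1\le l\le n. \tag{6}
$$

For two solutions $f,g$ of (6) with the same $E$ and arbitrary boundary values, define $[f,g]=(a,b)$ by

$$a_l=f_lg_l\quad(0\le l\le n+1),\qquad b_l=f_lg_{l+1}+f_{l+1}g_l\quad(0\le l\le n).$$

The gradient of an eigenvalue with respect to $v$ is the $a$-part of $[\psi_\nu,\psi_\nu]$. Independence of such gradients is the basis of Klopp's two-energy decorrelation estimate [20]. To handle many eigenvalues, including close ones, we use the conjugate spectral variables of the Toda lattice, due to Flaschka and McLaughlin [21]. Their Poisson bracket also involves the $b$-parts, so we first show that $a$ controls $b$.

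### 3.1. Products of solutions

**Lemma 2.** *For all $m,Q\ge1$ there are $n_0,C$ such that, for $n\ge n_0$ and $0<\theta<1$, the following holds on an event $\mathcal O$ with $\mathbb P(\mathcal O^c)\le Cn\theta^Q$. For any $E_1,\dots,E_m\in\Sigma$, every linear combination $(a,b)$ of pairs $[f,g]$ at these energies satisfies*

$$\max_l|b_l|\le C\theta^{-1}\max_l|a_l|.$$

*Proof.* Write $(a,b)=\sum_i(a^i,b^i)$, where the $i$-th term belongs to $E_i$. On the $m$-dimensional space of polynomials $q(\lambda)$ modulo $\prod_i(\lambda-E_i)$, define the functionals

$$\mathbf a_l(q)=\sum_iq(E_i)a_l^i,\qquad \mathbf b_l(q)=\sum_iq(E_i)b_l^i.$$

We identify the *state* $S_l=(\mathbf a_{l+1},\mathbf b_l,\mathbf a_l)$ with a vector in $\mathbb R^{3m}$ through its values on $1,\lambda,\dots,\lambda^{m-1}$. By (6), $S_l=\mathcal T(v_l)S_{l-1}$, where $\mathcal T(v)(\mathbf x,\mathbf y,\mathbf z)=(\mathbf x',\mathbf y',\mathbf x)$ and

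$$
\begin{aligned}
\mathbf x'(q)&=\mathbf x((\lambda-v)^2q)-\mathbf y((\lambda-v)q)+\mathbf z(q),\\
\mathbf y'(q)&=2\mathbf x((\lambda-v)q)-\mathbf y(q).
\end{aligned} \tag{7}
$$

The matrix $\mathcal T(v)$ and its inverse are polynomial in $v$ and the $E_i$, even when energies coincide. We call $\mathbf x(1)$ the *output* of a state. The output of $S_l$ is $a_{l+1}$.

Let $\mathcal N_j$ be the space of states whose outputs after $0,\dots,j$ steps vanish for all potentials. These spaces decrease, and they are constant once two consecutive ones agree. Hence $\mathcal N=\mathcal N_{3m}$ is invariant under every $\mathcal T(v)$. We claim that $\mathcal N=0$.

Suppose that $\mathbf x(q)=0$ on $\mathcal N$, as is the case for $q=1$. Then $\mathbf x'(q)=0$ for all $v$, and the coefficient of $v$ gives $\mathbf y(q)=2\mathbf x(\lambda q)$ on $\mathcal N$. Applying this to the image state gives $\mathbf y'(q)=2\mathbf x'(\lambda q)$, and the coefficient of $v^2$ gives $\mathbf x(\lambda q)=0$. By induction $\mathbf x=0$ on $\mathcal N$. Then $\mathbf y=0$ and $\mathbf z=\mathbf x'=0$, which proves the claim.

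By compactness, for every unit state and all energies in $\Sigma$, one of the first $3m+1$ outputs has a coefficient of modulus at least $c$. This output is a polynomial of degree at most $6m$ in $3m$ potentials. By (5), these outputs are all below $\tau$ in modulus with probability at most $C\tau^{1/(6m)}$.

Take a window of $J$ consecutive blocks of $3m$ sites. The norm of the state changes by a bounded factor within the window. Conditioning on one block at a time, all outputs in the window are below $\tau$ with probability at most $C\tau^{J/(6m)}$.

The outputs are Lipschitz functions of the energies and of the initial unit state. These parameters have a $\theta$-net with at most $C\theta^{-4m}$ points. Choose $J\ge6m(Q+4m)$. Then, outside an event of probability $C\theta^Q$, every unit state has an output of modulus at least $\theta$ in the window, for all energies.

Take the union of these events over the at most $n$ windows. Each $b_l$ is a component of a state in some window, so the lemma follows. ∎

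### 3.2. Joint density of eigenvalues

**Proposition 3.** *With $\mathcal O$ as in Lemma 2, any $m$ distinct eigenvalue labels and any Borel set $Y\subset\mathbb R^m$ satisfy*

$$
\mathbb P\big(\mathcal O\cap\{(\lambda_{\nu_1},\dots,\lambda_{\nu_m})\in Y\}\big)\le Cn^{5m}\theta^{-2m}|Y|. \tag{8}
$$

*Proof.* Relabel the chosen eigenvalues as $\lambda_1,\dots,\lambda_m$. Let $\phi(E)$ solve (6) with $\phi_0=0$ and $\phi_1=1$, so that $\phi_{n+1}(\lambda_i)=0$. Put

$$\kappa_i=\ln|\phi_n(\lambda_i)|.$$

The transfer matrices of (6) and their inverses are bounded, so $|\kappa_i|\le Cn$.

Write $w_l(f,g)=f_lg_{l+1}-f_{l+1}g_l$ for the Wronskian. Let $\eta_i$ be the solution at energy $\lambda_i$ with $\eta_i(n)=0$ and $w(\psi_i,\eta_i)=1$. First-order perturbation theory and variation of constants give

$$
\partial_{v_l}\lambda_i=\psi_i(l)^2,\qquad 
\partial_{v_l}\kappa_i=\psi_i(l)\eta_i(l)+c_i\psi_i(l)^2, \tag{9}
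$$

where $c_i=\partial_E\ln|\phi_n|(\lambda_i)$.

For $X=(a,b)$ and $X'=(a',b')$ define the skew form

$$
\Theta(X,X')=\sum_{l=0}^n\big[(a_l-a_{l+1})b'_l-b_l(a'_l-a'_{l+1})\big].
$$

It satisfies $|\Theta(X,X')|\le2\|X\|\|X'\|$. Take $g=\psi_j$ or $g=\eta_j$, and put $w=w(\psi_i,\psi_j)$ and $\tilde w=w(\psi_i,g)$. Expanding, and using $\psi_i(0)=\psi_i(n+1)=0$, we obtain

$$
\Theta([\psi_i,\psi_i],[\psi_j,g])=\sum_{l=1}^n\psi_i(l)\big[g(l)(w_l+w_{l-1})+\psi_j(l)(\tilde w_l+\tilde w_{l-1})\big]. \tag{10}
$$

By (6),

$$w_l-w_{l-1}=(\lambda_j-\lambda_i)\psi_i(l)\psi_j(l),\qquad \tilde w_l-\tilde w_{l-1}=(\lambda_j-\lambda_i)\psi_i(l)g(l).$$

For $i\ne j$, multiplying (10) by $\lambda_j-\lambda_i$ therefore gives the telescoping sum $2(w_n\tilde w_n-w_0\tilde w_0)$. This vanishes because $w_0=w_n=0$. For $i=j$ we have $w=0$, and (10) equals $0$ if $g=\psi_i$ and $2$ if $g=\eta_i$.

Thus the matrix of $\Theta$ on the $2m$ vectors $[\psi_i,\psi_i]$, $[\psi_i,\eta_i]$ is

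$$\begin{pmatrix}0&2I\\-2I&*\end{pmatrix}.$$

Its determinant is $2^{2m}$, so these vectors span a parallelepiped of volume at least $1$.

On $\mathcal O$, Lemma 2 gives $\|X\|\le C\sqrt n\,\theta^{-1}\|a\|$ on their span. Their $a$-parts therefore span a volume of at least $c\theta^{2m}n^{-m}$. By (9) and the Cauchy-Binet formula, there are sites $l_1,\dots,l_{2m}$ with

$$
\left|\det\frac{\partial(\lambda_1,\dots,\lambda_m,\kappa_1,\dots,\kappa_m)}{\partial(v_{l_1},\dots,v_{l_{2m}})}\right|\ge c\theta^{2m}n^{-2m}. \tag{11}
$$

Fix these sites and all other potentials. A regular preimage of a given point $(\lambda,\kappa)$ is a nonsingular solution of

$$\phi_{n+1}(\lambda_i)=0,\qquad \phi_n(\lambda_i)^2=e^{2\kappa_i},\qquad 1\le i\le m.$$

These are $2m$ equations of degree at most $4m$ in the selected potentials. By Bézout's theorem there are at most $(4m)^{2m}$ such solutions.

Now apply the area formula on the set where (11) holds. The relevant image lies in $Y\times[-Cn,Cn]^m$. Summing over the at most $n^{2m}$ choices of sites gives (8). ∎

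### 3.3. The number of resonances

Given an integer $r$ and $0<\gamma<1$, call $\mathbf k\in\mathbb Z^n\setminus\{0\}$ *resonant* if $|\mathbf k|_1\le2r$ and $|\mathbf k\cdot\omega|<\gamma$. The *rank* of a realization is the dimension of the span of its resonant vectors.

**Corollary 4.** *For all $r,j\ge1$ and $\varepsilon>0$ there are $n_0,C$ such that, for $n\ge n_0$,*

$$\mathbb P(\mathrm{rank}\ge j)\le Cn^C\gamma^{j-\varepsilon}.$$

*Proof.* Any $j$ independent resonant vectors are supported on a set of $m=2rj$ modes, and there are at most $Cn^C$ choices of such vectors. For each choice, their matrix has a nonzero integer minor of order $j$. The map $\omega\mapsto\lambda$ is Lipschitz, so the $j$ inequalities define a set $Y\subset\Sigma^m$ with $|Y|\le C\gamma^j$. Apply Lemma 2 and Proposition 3 with $\theta=\gamma^{\varepsilon/(2m)}$ and $Q\ge2mj/\varepsilon$. ∎

## 4. Weak nonlinearity

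We now prove Theorem 1. Put $\gamma=H^{1-\delta/(4R+4)}$ and $\mu=H/\gamma$. Let $r_0$ be the least integer with $H\mu^{r_0-1}\le H^{2K+2}$, and set

$$
\begin{aligned}
C_0&=2K+1+6r_0\big(2K+1+4r_0(A+K+1)\big),\\
C_1&=2C_0+3K+1,\qquad B=2C_1+2K+2.
\end{aligned}
$$

Finally, let $r$ be the least integer with $H\mu^{r-1}\le H^B$. These numbers do not depend on $H$, and $r$ is chosen last.

We write $X\lesssim Y$ for $X\le C\ln^C(1/H)\,Y$, with $C$ depending only on the fixed parameters. A quantity is *negligible* if it is smaller than every power of $H$.

### 4.1. Resonant normal form

From now on $\psi_\nu$ and $\omega_\nu$ refer to the chain restricted to $\mathcal L\cap[-20\ell,20\ell]$. Since $\psi_\nu(l)^2\le|\psi_\nu(x_\nu)\psi_\nu(l)|$, Markov's inequality and (4) give

$$
\sum_{|l-x_\nu|\ge D/2}\psi_\nu(l)^2\le e^{-cD}\quad\text{for all }\nu, \tag{12}
$$

outside an event of negligible probability. The same holds for the NMs of $\mathcal L$ centered in $[-D/2,D/2]$.

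Let $\Omega_j$ be the event that these bounds hold and that the rank is at most $j$. Corollary 4 with $\varepsilon=\delta/4$ gives $\mathbb P(\Omega_j^c)\le H^{j+1-\delta}$ for small $H$ and $N\ge N_0$.

Divide $z$ by $\sqrt H$ and $\mathcal H$ by $H$. This leaves $U$ unchanged. The quartic term becomes $\frac H4\sum u_l^4$, and all orbits under consideration stay in a fixed ball.

Call a NM *inner* if $|x_\nu|\le10\ell$. Let $\Pi$ be the orthogonal projection onto the inner modes, and put $z^\perp=(1-\Pi)z$. By (12), the operators $(1-\Pi)\mathsf L\Pi$ and $1_{|l|\le9\ell}(1-\Pi)$ are negligible. For inner modes we use the coordinates

$$
\zeta_\nu=\frac{\omega_\nu\langle u,\psi_\nu\rangle+i\langle p,\psi_\nu\rangle}{\sqrt{2\omega_\nu}},\qquad 
|\zeta|_{>\rho}^2=\sum_{|x_\nu|>\rho}|\zeta_\nu|^2 .
$$

The *range* of a monomial is the diameter of the set of centers of its variables. By (12), $\frac14\sum(\Pi u)_l^4$ differs negligibly from a real quartic $V(\zeta)$ with bounded coefficients and range at most $D$.

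**Lemma 5.** *On any fixed ball there is a symplectic change of variables $y=\Psi(\zeta)$, with $\|\Psi^{\pm1}-\mathrm{id}\|_{C^2}\lesssim\mu$, which transforms $\sum\omega_\nu|\zeta_\nu|^2+HV$ into*

$$Z=\sum_\nu\omega_\nu I_\nu+\sum_{j=1}^{r-1}Z_j,\qquad I_\nu=|y_\nu|^2,$$

*up to a remainder of $C^2$ norm $\lesssim H^B$. Each $Z_j$ is real and homogeneous of degree $2j+2$, with range at most $jD$ and coefficients $\lesssim H\mu^{j-1}$. It contains only monomials $y^\alpha\bar y^{\alpha'}$ for which $\alpha-\alpha'$ is zero or resonant. Moreover,*

$$
|\Psi^{\pm1}(\zeta)|_{>\rho+\ell/10}\le C|\zeta|_{>\rho}+\text{negligible}. \tag{13}
$$

*Proof.* This is the Birkhoff construction with resonant terms retained. Say that a polynomial has *weight* $j$ if it has the degree, range and coefficient bound stated for $Z_j$. Then $HV$ has weight $1$.

At step $j$, take the monomials of weight $j$ with $|(\alpha-\alpha')\cdot\omega|\ge\gamma$. Dividing them by $\pm i(\alpha-\alpha')\cdot\omega$ gives a real generator $\chi_j$ with coefficients $\lesssim\mu^j$, whose bracket with the quadratic part cancels them. Its bracket with a term of weight $j'$ has weight $j+j'$. Sums over modes cost only logarithmic factors.

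Taylor's formula along the time-one flow of $\chi_j$, stopped at weight $r$, leaves remainders $\lesssim H\mu^{r-1}\le H^B$ in $C^2$. The composition of these flows defines $\Psi^{-1}$.

For (13), let $s(\rho)$ be the maximum of $|\zeta|_{>\rho}$ along one such flow. The bound on the range gives

$$s(\rho)\le|\zeta(0)|_{>\rho}+\mu^{1/2}s(\rho-rD).$$

Iterating this $\lceil\ln^{1/2}(1/H)\rceil$ times leaves a negligible error and shifts $\rho$ by $o(\ell)$. Apply this to each of the $r-1$ flows. ∎

Let $\mathcal H^\perp$ be the harmonic energy of $z^\perp$, which is comparable to $\|z^\perp\|^2$. In the variables $(y,z^\perp)$ the full Hamiltonian is $Z+\mathcal H^\perp+\mathcal E$, where

$$
|\nabla\mathcal E|+\|\nabla^2\mathcal E\|\lesssim H^B+\big(|y|_{>3\ell}+\|z^\perp\|\big)^2. \tag{14}
$$

To see this, note that $\mathcal E$ consists of the remainder in Lemma 5, negligible terms, and $\frac H4\sum_l[u_l^4-(\Pi u)_l^4]$. The sites $|l|\le9\ell$ contribute negligibly to the last sum in $C^2$. On the other sites, (12) and (13) bound $u$ and $\Pi u$ by a multiple of $|y|_{>3\ell}+\|z^\perp\|$, up to a negligible error.

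### 4.2. Absence of spreading

On $\Omega_R$, at most $2rR$ modes appear in resonant vectors. We can thus choose $\rho\in[2\ell,3\ell]$ so that none of them has $\rho<|x_\nu|\le\rho+rD$.

A monomial of $Z$ that changes $|y|_{>\rho}^2$ must contain a resonant mode beyond $\rho$, and hence beyond $\rho+rD$. All its variables therefore lie beyond $\rho$. Put $\varrho^2=|y|_{>\rho}^2+\mathcal H^\perp$. Together with (14), this gives

$$\dot\varrho\lesssim H^B+\varrho^2.$$

Initially $\varrho$ is negligible, by (12) and (13). Since $B\ge2K+2$, a continuity argument gives $\varrho\lesssim H^{B-K}$ for $t\le T$. Using (12) and (13) once more proves part (iii) of Theorem 1.

It also follows from (14) that, along the orbit,

$$
|\nabla\mathcal E|+\|\nabla^2\mathcal E\|\lesssim H^B\qquad(0\le t\le T). \tag{15}
$$

### 4.3. Nonresonant realizations

Let $\hat y(t)$ be the orbit of $Z$ with $\hat y(0)=y(0)$, and let $\hat U(t,s)$ be its variational propagator. This orbit stays in a fixed ball, because $Z$ is conserved.

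**Lemma 6.** *On $\Omega_R$, suppose that $\|\hat U(t,s)\|\le\Gamma\le H^{-C_1}$ for $0\le s\le t\le T'$, where $T'\le T$. Then $\|U(t)\|\le C\Gamma$ for $t\le T'$.*

*Proof.* By (15), the difference $e=y-\hat y$ solves the variational equation along $\hat y$ with a source $\lesssim H^B+|e|^2$. Since $\Gamma^2T^2H^B\le H^2$, Duhamel's formula and continuity give $|e|\lesssim\Gamma TH^B$.

The true variational equation therefore differs from that of $Z+\mathcal H^\perp$ along $\hat y$ by an operator of norm $\lesssim\Gamma TH^B$. The flow of $\mathcal H^\perp$ is uniformly bounded. Gronwall's inequality and $\Gamma^2T^2H^B\le H^2$ now give the claim, since the changes of variables and their inverses have bounded derivatives. ∎

**Lemma 7.** *Let $\mathsf h=\mathsf h_0(I)+\mathsf h_1$ be a Hamiltonian in some of the variables $y_\nu$, with $\|\partial_I^2\mathsf h_0\|\lesssim H$. Suppose that $|\nabla\mathsf h_1|+\|\nabla^2\mathsf h_1\|\lesssim H^{2K+1}$ along a bounded orbit, for $t\le T$. Then its variational propagator from $s$ to $t$ has norm $\lesssim1+H(t-s)$.*

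*Proof.* For a deviation vector $w$ put $\delta I_\nu=2\operatorname{Re}(\bar y_\nu w_\nu)$. The frequencies $\partial\mathsf h_0/\partial I_\nu$ are real and only rotate the components of $w$. Hence

$$
\Big|\frac d{dt}\delta I\Big|\lesssim H^{2K+1}|w|,\qquad 
\frac d{dt}|w|\lesssim H|\delta I|+H^{2K+1}|w|.
$$

With $S=\max_{[s,t]}|w|$, integration gives

$$S\lesssim(1+H(t-s))|w(s)|+\big(H^{2K+2}T^2+H^{2K+1}T\big)S.$$

The last term can be absorbed on the left. ∎

On $\Omega_0$ the polynomial $Z$ depends only on the actions. Lemma 7 with $\mathsf h_1=0$, followed by Lemma 6, proves part (i).

### 4.4. Realizations with one resonance

On $\Omega_1$ we may assume that $Z$ does not depend on the actions alone, since otherwise the previous argument applies. All resonant vectors are then multiples of one primitive vector $\mathbf k$, supported on inner modes.

Label these modes $1,\dots,m$, and write $y=(y',y'')$ with $y'=(y_1,\dots,y_m)$. The polynomial $Z$ depends on $y''$ only through the conserved actions $I''$. For fixed $I''$, the variables $y'$ follow

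$$\mathsf h=Z(y',y'')-Z(0,y'')=\mathsf h_0(I')+\mathsf h_1,$$

where $\mathsf h_1$ collects the monomials with $\alpha\ne\alpha'$.

Suppose that the variational propagator of $\mathsf h$ is bounded by $\Gamma'$ on $[0,T]$. Then

$$
\|\hat U(t,s)\|\lesssim T^2\Gamma'. \tag{16}
$$

Indeed, $\delta I''$ is constant and acts as a source in the equation for $w'$. The components of $w''$ rotate, with a source $\lesssim|w'|+|\delta I''|$. Two integrations give (16).

**Distant resonances.** Suppose that some mode of $\mathbf k$ has $|x_\nu|>\ell/4$. Each monomial of $\mathsf h_1$ contains this mode, so all its variables lie beyond $\ell/5$. By (12) and (13),

$$|\hat y(0)|_{>\ell/5}\le CH^{A-1/2}\le CH^{K+1/2}.$$

Since $\frac d{dt}|\hat y|_{>\ell/5}\lesssim|\hat y|_{>\ell/5}^3$, this bound persists up to time $T$, with a larger constant. The monomials of $\mathsf h_1$ have degree at least four in these small variables. Lemma 7 therefore applies and gives $\Gamma'\lesssim T$.

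From now on all modes of $\mathbf k$ have $|x_\nu|\le\ell/4$. Then $\mathsf h$ involves only *central* modes, by which we mean those with $|x_\nu|\le\ell/2$.

**Weak resonances.** Let $\beta=\beta(I'')$ be the largest modulus of a coefficient of $\mathsf h_1$, viewed as a polynomial in $y',\bar y'$. If $\beta\le H^{2K+1}$, Lemma 7 again gives $\Gamma'\lesssim T$.

**Strong resonances.** Suppose that $\beta>H^{2K+1}$. Coefficients of degree above $2r_0$ are $\lesssim H^{2K+2}$. The largest coefficient thus has degree at most $2r_0$, and $m\le|\mathbf k|_1\le2r_0$.

The $m$ functions

$$F_1=\mathsf h,\qquad F_\nu=k_1I_\nu-k_\nu I_1\quad(2\le\nu\le m)$$

Poisson commute. Let $\mathsf M$ be the real $2m\times m$ matrix of their Hamiltonian vector fields, and put

$$\mathcal D=\sqrt{\det\mathsf M^T\mathsf M}.$$

Write the variational equation of $\mathsf h$ as $\dot w=\mathsf Aw$. The columns of $\mathsf M$ solve it, and $\|\mathsf A\|+\|\mathsf M\|\le C$. In particular $|\dot{\mathcal D}|\le C\mathcal D$. Set $d=H^{C_0}$.

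*Step 1: if $\mathcal D\ge d$ on $[0,T]$, then $\Gamma'\le CTd^{-2}$.*

The smallest singular value of $\mathsf M$ is at least $cd$. Decompose $w=\mathsf M\mathbf c+w^\perp$, with $\mathsf M^Tw^\perp=0$. The range of $\mathsf M$ is Lagrangian, so $w^\perp$ lies in the span of the gradients $\nabla F_\nu$. The numbers $dF_\nu(w)=dF_\nu(w^\perp)$ are conserved, which gives

$$|w^\perp(t)|\le Cd^{-1}|w(s)|.$$

Differentiating the decomposition and the relation $\mathsf M^Tw^\perp=0$ gives

$$\mathsf M^T\mathsf M\,\dot{\mathbf c}=\mathsf M^T(\mathsf A+\mathsf A^T)w^\perp.$$

Thus $|\dot{\mathbf c}|\le Cd^{-2}|w(s)|$. Also $|\mathbf c(s)|\le Cd^{-1}|w(s)|$, and Step 1 follows.

*Step 2: few orbits reach $\mathcal D<d$.*

Evaluate $dF_1\wedge\dots\wedge dF_m$ on the vector field that rotates $y_1$ and the vector fields that dilate $y_2,\dots,y_m$. This gives

$$\mathcal D\ge c|G|,\qquad G=I_2\cdots I_m\,\partial_{\vartheta_1}\mathsf h_1,\qquad \vartheta_1=\arg y_1.$$

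The coefficients of $G$ are those of $\mathsf h_1$, multiplied by $i$ times nonzero bounded integers. Hence $G/\beta$ is the sum of two polynomials. The first has degree at most $6r_0$ and largest coefficient of order one. The second has coefficients $\lesssim H$. By (5), in any fixed ball,

$$\operatorname{vol}\{\mathcal D\le Cd\}\le C(d/\beta)^{1/(6r_0)}.$$

The exponent here does not depend on $r$.

An orbit that reaches $\mathcal D<d$ before time $T$ has $\mathcal D\le Cd$ at an integer time. The flow of $\mathsf h$ preserves volume, and its orbits stay in a fixed ball. For each $y''$, the initial values $y'$ of such orbits therefore have $2m$-dimensional volume at most

$$
\mathsf v=CT\big(dH^{-2K-1}\big)^{1/(6r_0)}=CH^{K+1+4r_0(A+K+1)}. \tag{17}
$$

Let $\mathcal S$ be the set of central coordinates for which the resonance is strong and the orbit reaches $\mathcal D<d$. Its sections at fixed $y''$ have volume at most $\mathsf v$.

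*Step 3: the perturbation avoids $\mathcal S$.*

Let $\xi$ be uniform in the rescaled ball $\mathcal B$, whose radius is $\sigma=H^{A-1/2}$. Let $\mathcal V$ be the span of the position and momentum vectors $1_{|l|\le\ell}\psi_\nu$ of the central modes. By (12), these vectors are orthonormal up to negligible errors, and $n_1=\dim\mathcal V\lesssim1$.

Condition on the component of $\xi$ orthogonal to $\mathcal V$. The component $\xi_{\mathcal V}$ is then uniform in a ball of some radius $\sigma_1\ge|\xi_{\mathcal V}|$. A single coordinate of $\xi$ has density $\lesssim1/\sigma$, so

$$\mathbb P(\sigma_1<H^{K+1}\sigma)\lesssim H^{K+1}.$$

Use the real coordinates $(\sqrt{2/\omega_\nu}\operatorname{Re}y_\nu,\ \sqrt{2\omega_\nu}\operatorname{Im}y_\nu)$ for the central modes. By Lemma 5, the map from $\xi_{\mathcal V}$ to these coordinates has a derivative within $\lesssim\mu$ of a fixed isometry. It is therefore injective, with Jacobian at least $1/2$. Its image lies in a ball of radius $(1+\mu^{1/2})\sigma_1$.

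We have $(1+\mu^{1/2})^{n_1}\le2$. The ratio of the volumes of the unit balls in dimensions $n_1-2m$ and $n_1$ is $\lesssim1$. By Fubini's theorem, the conditional probability of $\mathcal S$ is thus $\lesssim\mathsf v\,\sigma_1^{-2m}$.

If $\sigma_1\ge H^{K+1}\sigma\ge H^{A+K+1}$, then (17) and $2m\le4r_0$ make this $\lesssim H^{K+1}$. Altogether, $\mathcal S$ has probability at most $H^K$ for small $H$.

Outside $\mathcal S$ we have $\Gamma'\le CTd^{-2}$ in every case. By (16),

$$\|\hat U(t,s)\|\lesssim H^{-3K-2C_0},$$

and so $\|\hat U(t,s)\|\le H^{-C_1}$ for small $H$. Lemma 6 gives part (ii) with $C_*=C_1+1$. This completes the proof of Theorem 1. ∎

## 5. Summary and conclusions

The decrease of the chaotic fraction observed in [5] has been turned into the bounds

$$P_C\le H^{2-o(1)},\qquad P_{CS}=O(H^j)\quad\text{for every }j.$$

They hold at every disorder strength, for the infinite chain and uniformly for sufficiently long finite chains, up to any time $H^{-K}$. They cover single site and single mode excitations, and all other localized excitations. The exponent $2$ arises because each independent resonance costs one power of $H$, while a single resonance gives only polynomial growth of deviation vectors outside a thin set of initial conditions.

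The result has three limitations.

- It is an upper bound. The arguments of [7,8] suggest that the exponent $2$ is optimal, but we have not proved a matching lower bound.
- The exponent $2$ uses an arbitrarily small polynomial perturbation of the initial condition, in order to avoid the separatrices of the resonant normal form. For the exact excitation we have proved only the exponent $1$.
- The statements are asymptotic and concern polynomial times. We make no claim about infinite times, or about the particular energies and the fixed GALI threshold used in [5].
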